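\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfG}{\mathbf G}
\newcommand{\bfF}{\mathbf F}
\newcommand{\bbC}{\mathbb C}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\rmO}{\mathrm O}
\newcommand{\rmI}{\mathrm I}
\newcommand{\cals}{\mathcal S}
\newcommand{\calb}{\mathcal B}
\newcommand{\calf}{\mathcal F}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\df}{\operatorname{def}}

\title[Theta Correspondence of Almost Characters]
{Theta Correspondence of Almost Characters via an Exterior Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.-Y.~Pan proved that the Weil character of a finite dual pair
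$(\Sp_{2n},\rmO^\pm_{2n'})$ or $(\Sp_{2n},\SO_{2n'+1})$ has the same coefficients
in the basis of almost characters as in the basis of irreducible characters.
We give a short proof of this theorem.
When symbols are written as monomials in $\bigwedge(\bbC^{N+1}\otimes\bbC^2)$,
the theta correspondence comes from a matrix acting on $\bbC^{N+1}$,
and Lusztig's Fourier transform comes from a matrix acting on $\bbC^2$.
The theorem follows because the two actions commute.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Fix a finite field $\bfF_q$ with $q$ odd and a nontrivial additive character $\psi$ of it.
Let $\bfG$ be one of $\Sp_{2n}$, $\SO_{2n+1}$, $\rmO^\pm_{2n}$.
Here a class function of $\rmO^\pm_{2n}$ means a class function on the disjoint union of
$\rmO^+_{2n}(q)$ and $\rmO^-_{2n}(q)$.
The space of class functions of $\bfG$ has two orthonormal bases with a common index set $X(\bfG)$:
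the irreducible characters $\rho_x$, and Lusztig's \emph{almost characters} $R_x$
(cf.~\cite{lusztig-book}, \cite{waldspurger} \S 4).
They are related by a Fourier matrix, which is recalled in (\ref{fourier}) and (\ref{almost}).

\subsection{}
Write $\omega^\psi_{\bfG,\bfG'}$ for the Weil character of a dual pair $(\bfG,\bfG')$ with $\bfG=\Sp_{2n}$.
For $\bfG'=\rmO^\pm_{2n'}$ this is the sum of the Weil characters for $\rmO^+_{2n'}$ and $\rmO^-_{2n'}$.
For $\bfG'=\SO_{2n'+1}$ it is obtained from the one for $\rmO_{2n'+1}$ by restriction.
Our purpose is to give a simple proof of the main theorem of \cite{pan-almost}.

\begin{thm}[Pan]\label{main}
For $(\bfG,\bfG')=(\Sp_{2n},\rmO^\pm_{2n'})$ or $(\Sp_{2n},\SO_{2n'+1})$,
define $m_{x,x'}$ and $\widetilde m_{x,x'}$ by
\[
\omega^\psi_{\bfG,\bfG'}
=\sum_{x,x'}m_{x,x'}\,\rho_x\otimes\rho_{x'}
=\sum_{x,x'}\widetilde m_{x,x'}\,R_x\otimes R_{x'}.
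\]
Then $\widetilde m_{x,x'}=m_{x,x'}$ for all $x\in X(\bfG)$ and $x'\in X(\bfG')$.
\end{thm}

The multiplicities $m_{x,x'}$ were known before this theorem.
For unipotent characters they are given by an interlacing relation on symbols,
conjectured by Aubert, Michel and Rouquier \cite{amr} and proved by Pan \cite{pan-unipotent}
and by Ma, Qiu and Zou \cite{mqz}.
The general case is in \cite{pan-Lusztig}, \cite{pan-ambiguity},
where the labels $x$ used in the theorem are also fixed.
This description, stated in Proposition~\ref{input}, concerns irreducible characters only.
It is the starting point both in \cite{pan-almost} and here.
The problem is to show that the interlacing relation is invariant under the Fourier transform.

Pan solves this problem one pair of families at a time.
He treats two basic cases, transports the result to the ``regular'' pairs of families,
and reaches a regular pair from an arbitrary one by repeating three kinds of reduction.
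These steps rely on the structure theory of the relation developed in \cite{pan-uniform}.
The proof below needs no induction, treats all families at once,
and uses no result of \cite{pan-almost} and none of that structure theory.

\subsection{}
The argument is as follows.
The matrix of the interlacing relation factors as $TJ$.
The map $J$ exchanges the rows of a symbol and adjoins a large entry $N$ to either row.
It commutes with the Fourier transform by a direct calculation.
The map $T$ lowers the entries of \emph{both rows by the same rule}.
So, if symbols are written as monomials in $\bigwedge(\bbC^{N+1}\otimes\bbC^2)$,
with $\bbC^{N+1}$ recording the value of an entry and $\bbC^2$ its row,
then $T$ is induced by a matrix acting on $\bbC^{N+1}$.
The Fourier transform, up to signs which depend only on the lengths of the rows,
is induced by $\frac1{\sqrt2}\bigl(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\bigr)$ acting on $\bbC^2$.
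Hence it commutes with $T$.

Several ingredients are borrowed.
Symbols are used as a basis of a tensor product of two exterior powers by Leclerc and Miyachi \cite{lm}.
The two commuting actions are those of skew Howe duality \cite{howe}.
The description of interlacing by minors of a triangular matrix of ones is the one-variable case
of the skew Jacobi--Trudi formula (cf.~\cite{macdonald} I.5),
and the translation of the relation into inequalities between entries is in \cite{pan-unipotent} \S 2.
Whatever we need of these is proved below.
The contribution of this article is the factorization $TJ$ and its use together with
the formula (\ref{FH}) for the Fourier transform.

\subsection{}
Section 2 fixes the notation for symbols and Fourier matrices.
Section 3 proves the Fourier invariance of the interlacing relation,
and Section 4 deduces Theorem~\ref{main}.
Section 5 shows that the linear structure of the relation on a pair of families
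is a consequence of the invariance.

\section{Symbols and Fourier Matrices}

\subsection{Symbols and partitions}
We use the conventions of \cite{pan-almost}, except that symbols need not be reduced.
A \emph{symbol} $\Lambda=\binom AB$ consists of two finite sets of non-negative integers,
its first and second \emph{rows}. Put
\[
\df(\Lambda)=|A|-|B|,\qquad
\rk(\Lambda)=\sum_{a\in A}a+\sum_{b\in B}b-\left\lfloor\tfrac14(|A|+|B|-1)^2\right\rfloor.
\]
A row $A=\{a_1>\cdots>a_k\}$ determines the partition $\Upsilon(A)$ with parts $a_i-(k-i)$.
Partitions are padded with zeros, and $\lambda\preccurlyeq\mu$ means
$\mu_1\geq\lambda_1\geq\mu_2\geq\lambda_2\geq\cdots$.

The \emph{shift} adds $1$ to all entries of a symbol and then adjoins $0$ to both rows.
It preserves the defect, the rank and the two partitions.
Let $\cals_\Sp$ (resp.~$\cals_\rmO$) be the set of symbols of defect $\equiv1\pmod4$
(resp.~of even defect), taken up to shift.
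Its elements $\Lambda$ of rank $n$ label the unipotent characters $\rho_\Lambda$ of
$\Sp_{2n}$ (resp.~$\rmO^\pm_{2n}$).
Symbols of defect $\equiv3\pmod 4$ will not be used.

\subsection{Families and unipotent almost characters}
A \emph{family} consists of all symbols with a given list of entries $z_1\geq z_2\geq\cdots$,
counted with multiplicity. The rank is constant on a family.
We denote the family by $\cals_Z$, where
\[
Z=\binom{z_1,z_3,\ldots}{z_2,z_4,\ldots}
\]
is its \emph{special symbol}.
An entry is a \emph{single} if it occurs once and a \emph{double} if it occurs twice.
Let $Z_\rmI$ be the set of singles, and define the \emph{degree} $d$ of $Z$ by $|Z_\rmI|=2d+\df(Z)$.
For $M\subset Z_\rmI$, let $\Lambda_M$ be the result of moving each element of $M$ to the other row of $Z$.
Then $\df(\Lambda_M)\equiv\df(Z)+2|M|\pmod4$.
So $\cals_Z$ consists of all the $\Lambda_M$ if $\df(Z)=0$, and of those with $|M|$ even if $\df(Z)=1$.

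Symmetric difference of subsets makes $\cals_Z$ an $\bfF_2$-space of dimension $2d$, with the
symmetric bilinear form $\langle M,K\rangle=|M||K|+|M\cap K|\bmod 2$.
The \emph{Fourier matrix} is given on $\cals_Z$ by
\begin{equation}\label{fourier}
\{\Lambda_M,\Lambda_K\}=2^{-d}(-1)^{\langle M,K\rangle},
\end{equation}
and $\{\Lambda,\Sigma\}=0$ for symbols in different families.
It is compatible with the shift, so it is defined on $\cals_\Sp$ and on $\cals_\rmO$.
The \emph{unipotent almost characters} are $R_\Lambda=\sum_\Sigma\{\Lambda,\Sigma\}\rho_\Sigma$.

The form is nondegenerate.
Indeed, if $M\neq\emptyset,Z_\rmI$, then $\langle M,K\rangle=1$ when $K$ consists of one single
in $M$ and one outside $M$.
If $M=Z_\rmI\neq\emptyset$, then $\df(Z)=0$ and any $K$ with one element will do.
The orthogonality of the characters of $\cals_Z$ therefore gives
\begin{equation}\label{involution}
\sum_\Sigma\{\Lambda,\Sigma\}\{\Sigma,\Lambda'\}=\delta_{\Lambda,\Lambda'}.
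\end{equation}

\section{Fourier Invariance of the Unipotent Howe Correspondence}

\subsection{The interlacing relation}
Let $\Lambda=\binom AB\in\cals_\Sp$ and $\Lambda'=\binom CD\in\cals_\rmO$.
Put $\beta(\Lambda,\Lambda')=1$ if one of the two lines
\begin{align}
\df(\Lambda')&=-\df(\Lambda)+1, & \Upsilon(B)&\preccurlyeq\Upsilon(C), & \Upsilon(D)&\preccurlyeq\Upsilon(A);
\label{plus}\\
\df(\Lambda')&=-\df(\Lambda)-1, & \Upsilon(C)&\preccurlyeq\Upsilon(B), & \Upsilon(A)&\preccurlyeq\Upsilon(D)
\label{minus}
\end{align}
holds, and $\beta(\Lambda,\Lambda')=0$ otherwise.
These are the relations $\calb_{\Sp,\rmO^+}$ and $\calb_{\Sp,\rmO^-}$ by which Pan describes
the Howe correspondence of unipotent characters.
This section is purely combinatorial, and its goal is the following.

\begin{prop}\label{invariance}
For all $\Lambda\in\cals_\Sp$ and $\Lambda'\in\cals_\rmO$,
\[
\sum_{\Sigma\in\cals_\Sp}\,\sum_{\Sigma'\in\cals_\rmO}
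\{\Lambda,\Sigma\}\,\beta(\Sigma,\Sigma')\,\{\Sigma',\Lambda'\}=\beta(\Lambda,\Lambda').
\]
\end{prop}

\subsection{A factorization}
Fix positive integers $r$ and $N$. We now work with symbols themselves, not up to shift.
Define two finite-dimensional complex vector spaces:
\begin{itemize}
\item $V$ has as basis the symbols of defect $\equiv1\pmod4$ with $2r-1$ entries, all $<N$;
\item $V'$ has as basis the symbols with $2r$ entries, all $\leq N$.
\end{itemize}
Each basis is a union of families, so the \emph{Fourier transform}
$\calf\Lambda=\sum_\Sigma\{\Lambda,\Sigma\}\Sigma$ acts on both spaces, and $\calf^2=1$.

For rows $X=\{x_1>\cdots>x_k\}$ and $Y=\{y_1>y_2>\cdots\}$, write $Y\trianglelefteq X$ if $|Y|=k$ and
\[
x_1\geq y_1>x_2\geq y_2>\cdots>x_k\geq y_k.
\]
Define linear maps $J\colon V\to V'$ and $T\colon V'\to V'$ by
\[
J\binom AB=\binom{B\cup\{N\}}{A}+\binom{B}{A\cup\{N\}},\qquad
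T\binom AB=\sum_{C\trianglelefteq A,\ D\trianglelefteq B}\binom CD.
\]

\begin{lem}\label{factor}
For symbols $\Lambda\in V$ and $\Lambda'\in V'$, the coefficient of $\Lambda'$ in $TJ\Lambda$
is $\beta(\Lambda,\Lambda')$.
\end{lem}
\begin{proof}
Let $X$ be a row of $\Lambda=\binom AB$ and $Y$ a row of $\Lambda'=\binom CD$.
By the definition of $\Upsilon$:
\begin{itemize}
\item if $|Y|=|X|$, then $\Upsilon(Y)\preccurlyeq\Upsilon(X)$ says $x_1\geq y_1>x_2\geq\cdots$,
that is, $Y\trianglelefteq X$;
\item if $|Y|=|X|+1$, then $\Upsilon(X)\preccurlyeq\Upsilon(Y)$ says $y_1>x_1\geq y_2>\cdots$,
that is, $Y\trianglelefteq X\cup\{N\}$, because $N\geq y_1$ always holds.
\end{itemize}
We have $|C|+|D|=|A|+|B|+1$.
So the condition on defects means $(|C|,|D|)=(|B|+1,|A|)$ in (\ref{plus}),
and $(|C|,|D|)=(|B|,|A|+1)$ in (\ref{minus}).
Hence (\ref{plus}) is equivalent to $C\trianglelefteq B\cup\{N\}$, $D\trianglelefteq A$,
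and (\ref{minus}) is equivalent to $C\trianglelefteq B$, $D\trianglelefteq A\cup\{N\}$.
These two mutually exclusive conditions list the terms of $TJ\Lambda$.
\end{proof}

\subsection{The operator $J$}

\begin{lem}\label{J}
We have $\calf J=J\calf$.
\end{lem}
\begin{proof}
Let $\Lambda_M\in V$ belong to the family $\cals_Z$ of degree $d$; in particular $|M|$ is even.
Exchange the rows of $Z$ and adjoin $N$ to the new first row.
The result $Z'$ is special of degree $d+1$, and $Z'_\rmI=Z_\rmI\cup\{N\}$.
Marking the members of $\cals_{Z'}$ with a prime, we have
$J\Lambda_M=\Lambda'_M+\Lambda'_{M\cup\{N\}}$.
If $K\subset Z_\rmI$ and $K'$ is either $K$ or $K\cup\{N\}$, then
\[
\langle M,K'\rangle\equiv|M\cap K|,\qquad
\langle M\cup\{N\},K'\rangle\equiv|M\cap K|+|K|\pmod 2.
\]
Therefore
\[
\calf J\Lambda_M
=2^{-d-1}\sum_{K\subset Z_\rmI}(-1)^{|M\cap K|}\bigl(1+(-1)^{|K|}\bigr)
\bigl(\Lambda'_K+\Lambda'_{K\cup\{N\}}\bigr)
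=J\calf\Lambda_M.\qedhere
\]
\end{proof}

\subsection{The operator $T$}
Let $e_0,\ldots,e_N$ be a basis of $\bbC^{N+1}$ and $u,v$ a basis of $\bbC^2$.
Put $u_a=e_a\otimes u$ and $v_a=e_a\otimes v$.
We identify $V'$ with $\bigwedge^{2r}(\bbC^{N+1}\otimes\bbC^2)$ by
\begin{equation}\label{monomial}
\binom{a_1>\cdots>a_k}{b_1>\cdots>b_l}=u_{a_k}\cdots u_{a_1}\,v_{b_1}\cdots v_{b_l},
\end{equation}
where products are exterior products. Note that the first row is written in increasing order.
Define automorphisms $t,h$ of the exterior algebra by
\begin{align*}
t(u_a)&=u_0+\cdots+u_a, & t(v_a)&=v_0+\cdots+v_a,\\
h(u_a)&=(u_a+v_a)/\sqrt2, & h(v_a)&=(u_a-v_a)/\sqrt2.
\end{align*}
They commute, since $t$ acts on the factor $\bbC^{N+1}$ and $h$ acts on the factor $\bbC^2$.

\begin{lem}\label{T}
We have $\calf T=T\calf$.
\end{lem}
\begin{proof}
We express $T$ through $t$, and $\calf$ through $h$.

(1) The product $t(u_{a_k})\cdots t(u_{a_1})$ is unchanged if $t(u_{a_{i+1}})$ is subtracted from
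the factor $t(u_{a_i})$, for $i=1,\ldots,k-1$ in turn.
With $a_{k+1}=-1$, the factor of index $i$ is then $\sum_{a_i\geq c>a_{i+1}}u_c$.
Expanding gives $\sum_{C\trianglelefteq A}u_{c_k}\cdots u_{c_1}$.
The same applies to the second row, so $T=t$ on $V'$.

(2) Let $\Lambda_M\in V'$ belong to the family $\cals_Z$ of degree $d$, with entries
$z_1\geq\cdots\geq z_{2r}$.
Of the two copies of a double, regard the one of odd index as lying in the first row.
The monomial (\ref{monomial}) is built by writing down the letters for $z_1,z_2,\ldots$ in turn,
each $u$ at the left end and each $v$ at the right end.
Putting the $p$-th letter at the right end instead of the left end costs the sign $(-1)^{p-1}$.
Hence
\[
\Lambda_M=w_1(\alpha_1)\cdots w_{2r}(\alpha_{2r}),\qquad
\bigl(w_p(0),w_p(1)\bigr)=\begin{cases}
(u_{z_p},\,v_{z_p}), & \text{if $p$ is odd};\\
(v_{z_p},\,-u_{z_p}), & \text{if $p$ is even},
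\end{cases}
\]
where $\alpha_p=1$ if $z_p\in M$ and $\alpha_p=0$ otherwise.
Now apply $h$ to this product. For a single $z_p$ we use
\[
h\bigl(w_p(\alpha)\bigr)=\frac{(-1)^{p-1}}{\sqrt2}\bigl(w_p(0)+(-1)^\alpha w_p(1)\bigr).
\]
A double $z_p=z_{p+1}=z$ contributes the factor $\pm u_zv_z$, which $h$ multiplies by
$-1=(-1)^{p-1}(-1)^p$.
There are $2d$ singles, and $\prod_{p=1}^{2r}(-1)^{p-1}=(-1)^r$, so
\[
(-1)^rh(\Lambda_M)=2^{-d}\sum_{K\subset Z_\rmI}(-1)^{|M\cap K|}\Lambda_K.
\]
To obtain (\ref{fourier}) from this, we must reverse the sign exactly when $|M|$ and $|K|$ are both odd,
that is, when both symbols have defect $\equiv2\pmod4$.
If $P$ is the coordinate projection of $V'$ onto the span of the symbols of such defects, this says that
\begin{equation}\label{FH}
\calf=(-1)^r(h-2PhP)\quad\text{on }V'.
\end{equation}

Finally, $T=t$ commutes with $h$, and it commutes with $P$ because it preserves defects.
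So it commutes with $\calf$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{invariance}]
After shifting, we may assume that $\Lambda$ has $2r-1$ entries and $\Lambda'$ has $2r$ entries for some $r$.
Take $N$ larger than all these entries.
Lemma~\ref{J} and Lemma~\ref{T} give $\calf\,TJ\,\calf=TJ\calf^2=TJ$.
Apply both sides to $\Lambda$, and compare the coefficients of $\Lambda'$ using Lemma~\ref{factor}.
\end{proof}

\begin{exam}
To illustrate the signs, take $r=1$ and $Z=\binom10=u_1v_0$. Then
\begin{align*}
-h(Z)=-\tfrac12(u_1+v_1)(u_0-v_0)
&=\tfrac12(u_1v_0+u_0v_1+u_0u_1+v_1v_0)\\
&=\tfrac12\Bigl[\tbinom10+\tbinom01+\tbinom{1,0}{-}+\tbinom{-}{1,0}\Bigr].
\end{align*}
This is the expression of $R_Z$ as half the sum of the four unipotent characters of $\rmO^\pm_2$.
\end{exam}

\section{Lusztig Correspondence and the Main Theorem}

\subsection{Labels and almost characters}
Let $s$ be a rational semisimple element of the identity component of the dual group of $\bfG$,
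and let $s^{(0)}$ be the multiset of its eigenvalues other than $\pm1$.
These eigenvalues contribute a product of general linear and unitary groups to the centralizer of $s$.
Let $\xi$ denote a pair consisting of such an $s^{(0)}$ and a unipotent character of that product.
Write $2|\xi|$ for the cardinality of $s^{(0)}$, and $-\xi$ for the pair with $s^{(0)}$ replaced by $-s^{(0)}$.

The \emph{modified Lusztig correspondences} (cf.~\cite{pan-ambiguity}), taken for all $s$ together,
label the irreducible characters of $\bfG$ by the set $X(\bfG)$ of triples $x=(\xi,\Lambda_1,\Lambda_2)$
such that $|\xi|+\rk(\Lambda_1)+\rk(\Lambda_2)=n$ and
\[
(\Lambda_1,\Lambda_2)\in\begin{cases}
\cals_\rmO\times\cals_\Sp, & \text{if $\bfG=\Sp_{2n}$};\\
\cals_\rmO\times\cals_\rmO, & \text{if $\bfG=\rmO^\pm_{2n}$};\\
\cals_\Sp\times\cals_\Sp, & \text{if $\bfG=\SO_{2n+1}$}.
\end{cases}
\]
The symbols $\Lambda_1$ and $\Lambda_2$ belong to the eigenvalues $-1$ and $1$ respectively.
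As in \cite{pan-almost} \S 4.1, the almost characters are defined by
\begin{equation}\label{almost}
R_{(\xi,\Lambda_1,\Lambda_2)}
=\sum_{\Sigma_1,\Sigma_2}\{\Lambda_1,\Sigma_1\}\{\Lambda_2,\Sigma_2\}\,\rho_{(\xi,\Sigma_1,\Sigma_2)}.
\end{equation}
They form an orthonormal basis by (\ref{involution}).

\subsection{Theta correspondence of irreducible characters}
We need the following known description of the multiplicities.

\begin{prop}[\cite{pan-unipotent}, \cite{pan-Lusztig}, \cite{pan-ambiguity}]\label{input}
Let $\bfG=\Sp_{2n}$, and label the characters of\/ $\bfG$ and $\bfG'$ by the modified Lusztig correspondences
chosen in \cite{pan-ambiguity} for the given dual pair and the given $\psi$.
For $x=(\xi,\Lambda_1,\Lambda_2)\in X(\bfG)$ and $x'=(\xi',\Lambda'_1,\Lambda'_2)\in X(\bfG')$, we have
\[
m_{x,x'}=\begin{cases}
\delta_{\xi,\xi'}\,\delta_{\Lambda_1,\Lambda'_1}\,\beta(\Lambda_2,\Lambda'_2),
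& \text{if\/ $\bfG'=\rmO^\pm_{2n'}$};\\
\delta_{\xi,-\xi'}\,\delta_{\Lambda_2,\Lambda'_1}\,\beta(\Lambda'_2,\Lambda_1),
& \text{if\/ $\bfG'=\SO_{2n'+1}$}.
\end{cases}
\]
\end{prop}

The unipotent case is the main theorem of \cite{pan-unipotent}.
The general criterion for $m_{x,x'}\neq0$ is in \cite{pan-Lusztig} \S 8 and \cite{pan-ambiguity} \S 9;
it is displayed in this form in \cite{pan-ambiguity} \S 1.3, (3)(a) and (3)(b).
The nonzero multiplicities equal $1$ because the Weil representation of a pair $(\Sp,\rmO)$
is multiplicity free (cf.~\cite{mvw} chapter 4).
This remains true for $\SO_{2n'+1}$.
Indeed $\rmO_{2n'+1}=\SO_{2n'+1}\times\{\pm1\}$ and $-1\in\Sp_{2n}$, so
$\Sp_{2n}(q)\times\SO_{2n'+1}(q)$ and $\Sp_{2n}(q)\times\rmO_{2n'+1}(q)$ have the same image
in the ambient symplectic group.

\begin{rem}
These labels are the ones used in \cite{pan-almost} \S 4.3 and \S 4.4,
and they are part of the statement of Theorem~\ref{main}.
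For example, if the labels of the trivial and sign characters of $\rmO^+_2(q)$ were exchanged,
the theorem would fail for $(\Sp_0,\rmO^\pm_2)$.
\end{rem}

\subsection{Theta correspondence of almost characters}

\begin{proof}[Proof of Theorem~\ref{main}]
The number $\widetilde m_{x,x'}$ is the inner product of $\omega^\psi_{\bfG,\bfG'}$ with $R_x\otimes R_{x'}$.
We compute it by (\ref{almost}) and Proposition~\ref{input}.
For $\bfG'=\rmO^\pm_{2n'}$ we get
\[
\widetilde m_{x,x'}=\delta_{\xi,\xi'}
\Bigl(\sum_\Sigma\{\Lambda_1,\Sigma\}\{\Sigma,\Lambda'_1\}\Bigr)
\Bigl(\sum_{\Sigma,\Sigma'}\{\Lambda_2,\Sigma\}\,\beta(\Sigma,\Sigma')\,\{\Sigma',\Lambda'_2\}\Bigr),
\]
and for $\bfG'=\SO_{2n'+1}$ we get
\[
\widetilde m_{x,x'}=\delta_{\xi,-\xi'}
\Bigl(\sum_\Sigma\{\Lambda_2,\Sigma\}\{\Sigma,\Lambda'_1\}\Bigr)
\Bigl(\sum_{\Sigma,\Sigma'}\{\Lambda'_2,\Sigma\}\,\beta(\Sigma,\Sigma')\,\{\Sigma',\Lambda_1\}\Bigr).
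\]
In each formula, evaluate the first sum by (\ref{involution}) and the second by Proposition~\ref{invariance}.
The result is $m_{x,x'}$.
\end{proof}

\section{A Consequence for Pairs of Families}

Let $Z,Z'$ be special symbols of defects $1,0$ and degrees $d,d'$,
and let $\calb_{Z,Z'}$ be the support of $\beta$ in $\cals_Z\times\cals_{Z'}$.
One of the facts which \cite{pan-almost} takes from \cite{pan-uniform} is that the fibres
of this relation are described by cosets of subspaces.
Such a linear structure can now be read off from the Fourier invariance.
Give $\cals_Z\times\cals_{Z'}$ the sum of the two bilinear forms.

\begin{cor}
If $\calb_{Z,Z'}$ is not empty, then it is a subspace with $2^{d+d'}$ elements
and is its own orthogonal complement.
In particular, it contains $(Z,Z')$.
\end{cor}
\begin{proof}
Proposition~\ref{invariance} says that
$\beta(y)=2^{-d-d'}\sum_{y'\in\calb_{Z,Z'}}(-1)^{\langle y,y'\rangle}$ for $y\in\cals_Z\times\cals_{Z'}$.
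At the origin $y=(Z,Z')$ the right side is positive, hence equal to $1$.
So $|\calb_{Z,Z'}|=2^{d+d'}$.
It follows that $\beta(y)=1$ if and only if all terms of the sum are $1$,
that is, if and only if $y$ is orthogonal to $\calb_{Z,Z'}$.
\end{proof}

\end{document}
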